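\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\title{From ordered coverings to the control of Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A sequence $x_1,x_2,\ldots\in\R^m$ is {\em $d$-controlling} if there are $y_1,y_2,\ldots\in\R^d$ such that every Lipschitz map $f:\R^m\to\R^d$ satisfies $|f(x_i)-y_i|<1$ for some $i$. Let $N(t)$ count the terms with $|x_i|\le t$. Kupavskii, Pach, and Tardos conjectured that, for $m\le d$, a sequence is $d$-controlling if and only if $N(t)/t^d$ is unbounded for $t\ge1$. They proved this for $m=1$.

We settle all remaining cases. The conjecture is true whenever $m<d$, and it is false whenever $m=d\ge2$. For $m=d$, it is sufficient that $N(t)/(t^d\log^{d+1}t)$ be unbounded for $t\ge2$.
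\end{abstract}

\section{A question of Fejes T\'oth and its Lipschitz version}

Let $\mathcal F$ be a class of maps from $\R^m$ to $\R^d$. A pair $(x,y)$ {\em controls} $f\in\mathcal F$ if $|f(x)-y|<1$. A sequence $x_1,x_2,\ldots$ is {\em $\mathcal F$-controlling} if, for suitable $y_1,y_2,\ldots$, every member of $\mathcal F$ is controlled by one of the pairs $(x_i,y_i)$. This is a covering problem: each $x_i$ supplies a piece of $\mathcal F$, which we may translate by choosing $y_i$.

\medskip
The subject goes back to {\em L\'aszl\'o Fejes T\'oth}~\cite{FT}, who asked how thin a planar point set can be if it comes close to every line. {\em Paul Erd\H os} and {\em J\'anos Pach}~\cite{EP} answered his question. {\em Endre Makai} and Pach~\cite{MP} introduced controlling sequences and described them for linear functions of one variable. {\em Andrey Kupavskii} and Pach~\cite{KP} did the same for polynomials of any bounded degree. They arranged the pieces in their natural order and placed each next to the part already covered, so that no hole could arise.

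\medskip
Lipschitz maps form a much larger class, whose study also began in~\cite{MP}. A sequence that controls all Lipschitz maps $\R^m\to\R^d$ is called {\em $d$-controlling}. By scaling, this notion depends neither on the norm nor on the tolerance $1$. Write
$$N(t)=|\{i:\ |x_i|\le t\}|.$$
Kupavskii, Pach, and {\em G\'abor Tardos}~\cite{KPT} proposed the following characterization.

\medskip
\noindent{\bf Kupavskii--Pach--Tardos conjecture.} {\em Let $m\le d$. A sequence in $\R^m$ is $d$-controlling if and only if}
\begin{equation}\label{dens}\sup_{t\ge1}N(t)/t^d=\infty.\end{equation}

They showed that (\ref{dens}) is always necessary, and that it is sufficient for $m=1$. For $m>1$, they proved sufficiency for sequences that are dense in every location: for each $\alpha>0$, all balls of radius $\alpha$ about distant points $x$ must contain at least $|x|^{d-m}$ terms. To our knowledge, the conjecture has remained open for every pair $2\le m\le d$.

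\section{A threshold at $m=d$}

The answer depends on whether the two dimensions are equal.

\begin{thm}\label{th1}
If $m<d$, then a sequence in $\R^m$ is $d$-controlling if and only if it satisfies (\ref{dens}). If $m=d$, then every sequence with $\sup_{t\ge2}N(t)/(t^d\log^{d+1}t)=\infty$ is $d$-controlling.
\end{thm}

\begin{thm}\label{th2}
For every $d\ge2$, there is a sequence of distinct points in $\R^d$ that satisfies (\ref{dens}) and is not $d$-controlling.
\end{thm}

To prove Theorem~\ref{th1}, we use an ordered placement on a grid, which resembles that of~\cite{KP} on a line. The absence of holes becomes an instance of the Knaster--Tarski fixed point theorem~\cite{Ta}. For $m=1$, a monotonicity argument of this kind appears in~\cite{KPT}.

\medskip
Theorem~\ref{th2} is harder. It rests on a set of large measure across which no level curve can be forced to run. Let $I=[0,1]^d$. For $1/p\in\mathbb N$, split $I$ into {\em $p$-cells}, cubes $Q$ of side $p$ with centers $x_Q$.

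\begin{thm}\label{th3}
Let $d\ge2$, $\delta>0$, and $L\in\mathbb N$. For all sufficiently small $p$, there is a family $\mathcal E$ of at least half of the $p$-cells with the following property.

Assign to each $Q\in\mathcal E$ a set $Y_Q\subset\R^{d-1}$ of at most $L$ points. Then there is a $\delta$-Lipschitz map $\psi:I\to\R^{d-1}$ with $|\psi|\le\delta$ such that every $1$-Lipschitz function on $I$ is within $\delta$ of a $1$-Lipschitz function whose oscillation is at most $\delta p$ on each $Q\in\mathcal E$ with ${\rm dist}(\psi(x_Q),Y_Q)\le p$.
\end{thm}

The family $\mathcal E$ is obtained by superposing one pattern at many scales. This device is due to {\em Dmitri Burago} and {\em Bruce Kleiner}~\cite{BK} and to {\em Curtis McMullen}~\cite{Mc}; see~\cite{DKK} for a discrete application. At each scale we make an improvement by averaging over translates, as in the greedy covering step of~\cite{KP}. The use of a modified path metric to flatten a Lipschitz function is borrowed from~\cite{ACP,Ba}.

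We deduce Theorem~\ref{th2} from Theorem~\ref{th3} in Section 3. Theorem~\ref{th1} is proved in Section 4, and Theorem~\ref{th3} in Sections 5 and 6.

\section{Application to evading maps}

Let $\mu$ be a finitely supported measure on $I$. A system of {\em forbidden sets} for $\mu$ assigns to each atom $x$ a measurable set $F_x\subset\R^d$ with $\vol F_x\le\mu(x)$. A map $f$ {\em evades} the system if $f(x)\notin F_x$ for every atom $x$.

For $0\le k\le d$, call $\mu$ {\em $(k,\delta)$-transparent} if the following holds. Take any system of forbidden sets and any $f:I\to\R^d$ whose first $k$ coordinates are $1$-Lipschitz and whose other coordinates are $2^{-k-1}$-Lipschitz. Then some evading map has all its coordinates $(1+\delta)$-Lipschitz and within $\delta$ of those of $f$. It is enough to construct this map on the atoms, since we can extend each coordinate by McShane's formula and truncate it between $f_i-\delta$ and $f_i+\delta$.

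\begin{lem}\label{lem1}
For $0\le k\le d$, there is $c_k>0$ with the following property. For every $\delta>0$, there are $p\le\delta$ and a $(k,\delta)$-transparent measure of total mass at least $c_k$ that gives mass at most $p^d$ to each $p$-cell.
\end{lem}

\noindent{\bf Proof.} For $k=0$, put mass $(p/4)^d$ at every center $x_Q$. We can move $f(x_Q)$ out of its forbidden set by a vector in $[-p/4,p/4]^d$. On the centers, this raises the Lipschitz constants by at most $1/2$.

\medskip
Let $k\ge1$ and $\delta'=\min(\delta/10,2^{-d-1})$. Let $\mu'$ be the measure given by the lemma for $k-1$ and $\delta'$. Apply Theorem~\ref{th3} with $\delta'$ and a large $L=L(d,\delta')$. For $Q\in\mathcal E$, let $Q'$ be the concentric cube of side $p/2$. Put a homothetic copy of $\mu'$ into each $Q'$, with masses multiplied by $(p/2)^d$. The total mass is at least $2^{-d-1}c_{k-1}$.

Let $f$ and the forbidden sets be given, and put $\mathcal C=[-2dp,2dp]^d$. Call $u\in\R^d$ {\em crowded} for $Q$ if
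$$\sum_{x\in Q}\vol\big(F_x\cap(f(x)+u+\mathcal C)\big)\ge(\delta'p)^d.$$
The forbidden sets over $Q$ have total volume at most $p^d$. Hence at most $(1/\delta')^d$ crowded vectors can have pairwise disjoint cubes $u+\mathcal C$, and all crowded vectors can be covered by $L$ balls of radius $p$. Let $Y_Q$ consist of the centers of these balls, with the $k$th coordinate deleted.

Take $\psi$ from Theorem~\ref{th3}. Add it to the coordinates of $f$ other than the $k$th, and replace $f_k$ by the function that the theorem supplies. Call the result $f'$. The coordinates of $f'-f$ are $2$-Lipschitz.

If ${\rm dist}(\psi(x_Q),Y_Q)>p$, then $(f'-f)(x_Q)$ is not crowded. By comparing volumes, some translate of $f'$ by a vector in $[-\delta'p,\delta'p]^d$ evades all forbidden sets over $Q$.

Otherwise, we can make $f'_k$ constant on $Q'$ by changing it by at most $\delta'p$. After rescaling $Q'$ to $I$ and dividing the map by $1+\delta'$, we can use the transparency of $\mu'$.

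In both cases we obtain an evading map on $Q'$ whose coordinates are $(1+\delta')^2$-Lipschitz and within $2\delta'p$ of those of $f'$. The cubes $Q'$ are at least $p/2$ apart, so on their union the coordinates are $(1+9\delta')$-Lipschitz. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{th2}.} We first show that there are $(d,1)$-transparent measures of arbitrarily large mass. Let $\mu$ be $(d,\delta)$-transparent with $\delta<1$. Choose $r$ so that the $2r$-neighborhood of its support has volume less than $c_d/2$. Take a $(d,\delta')$-transparent measure from Lemma~\ref{lem1}, with $\delta'$ much smaller than $r$, and delete its atoms within distance $r$ of the support of $\mu$. What remains is a measure $\mu'$ of mass at least $c_d/2$.

Given $f$, approximate it by a map $f^1$ that evades over $\mu$. Then approximate $f^1$ by a map $f^2$ that evades over $\mu'$, applying transparency to $f^1/(1+\delta)$. Use $f^1$ on the atoms of $\mu$ and $f^2$ on those of $\mu'$. The resulting coordinates have Lipschitz constant at most $(1+\delta)(1+\delta')+2\delta'/r$. For small $\delta'$, it follows that $\mu+\mu'$ is $(d,\delta'')$-transparent with $\delta''<1$, and we can repeat the step.

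\medskip
Now let $\mu_k$ be $(d,1)$-transparent and of mass at least $k$. Let $\omega$ be the volume of a ball of radius $2$ in $\R^d$. Choose $t_{k+1}\ge10t_k$ growing sufficiently fast, and put $T_k(x)=t_k(x+\mathbf 1)$, where $\mathbf 1=(1,\ldots,1)$. For each atom $x$ of $\mu_k$, put $\lfloor t_k^d\mu_k(x)/\omega\rfloor$ distinct terms of the sequence within distance $1/(4\sqrt d)$ of $T_k(x)$. Then $N(3\sqrt d\,t_k)\ge kt_k^d/(2\omega)$, so (\ref{dens}) holds.

Given the values $y_i$, forbid at $T_k(x)$ the balls of radius $2$ about the values of the terms placed near it. Apply transparency to the zero map and rescale. We get an evading map on $T_k(I)$ whose coordinates are $2$-Lipschitz and bounded by $t_k$. Together, these maps have $4$-Lipschitz coordinates, so they extend to a $4\sqrt d$-Lipschitz map $f$ on $\R^d$. It satisfies $|f(x_i)-y_i|\ge1$ for every $i$. \qed

\section{Proof of Theorem~\ref{th1}}

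In this section, $C$ denotes constants depending only on $d$. Let $R=2^J$, and order the grid $\mathcal G=\{0,\ldots,R-1\}^d$ coordinatewise. Put $\Lambda=1$ if $m<d$, and $\Lambda=(J+1)^{1+1/d}$ if $m=d$.

\begin{lem}\label{lem2}
Given $2R^d$ terms in a half-open cube of side $t$ in $\R^m$, we can assign distinct terms $x_z$ to the elements $z\in\mathcal G$ so that every chain $z_0<z_1<\ldots$ satisfies $\sum_j|x_{z_j}-x_{z_{j-1}}|\le C\Lambda t$.
\end{lem}

The proof uses a linear order compatible with dyadic cubes. Such orders serve a related purpose in~\cite{KMZ}.

\medskip
\noindent{\bf Proof.} For $0\le k\le J$, let $c_k=2^{-k/2}/4$ if $m<d$, and $c_k=1/(J+1)$ if $m=d$. Put $n_k=c_k2^{-km}R^d$. As long as some dyadic subcube of a level $k\le J$ contains at least one but fewer than $n_k$ terms, delete these terms. We lose at most $\sum_k2^{km}n_k\le R^d$ terms. List the survivors so that each dyadic subcube of level at most $J$ occupies consecutive positions.

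List $\mathcal G$ by interleaving the binary digits of the coordinates. This order extends the coordinatewise order, and every dyadic block of $\mathcal G$ occupies consecutive positions. Match $\mathcal G$ with the first $R^d$ survivors.

Fix $k$, and let $s$ be the largest power of $2$ with $s^d\le\max(1,n_k)$. A dyadic block of side $s$ is matched to terms in at most two cubes of level $k$. A chain meets at most $dR/s$ such blocks. Hence its image visits at most $4d(2^{km}/c_k)^{1/d}$ cubes of level $k$, and it never returns to a cube that it has left.

A step that changes the cube of level $k$, but not that of level $k-1$, has length at most $Ct2^{-k}$. The steps inside cubes of level $J$ number at most $dR$, and each has length at most $Ct/R$. The total is at most
$$Ct\Big(1+\sum_{k\le J}2^{-k}(2^{km}/c_k)^{1/d}\Big)\le C\Lambda t.\eqno\qed$$

\medskip
\noindent{\bf Proof of Theorem~\ref{th1}.} The necessity of (\ref{dens}) is Theorem 1 of~\cite{KPT}. Both of our hypotheses survive the deletion of finitely many terms. So it suffices to control, for each integer $L$, the $L$-Lipschitz maps with $|f(0)|\le L$ by finitely many terms.

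For $t\ge2$, let $R$ be the least power of $2$ with $R>CL\Lambda t$, where $C$ is sufficiently large. By the hypothesis, we can choose $t$ with $N(t)\ge2R^d$. Apply Lemma~\ref{lem2} to terms with $|x_i|\le t$. Let $\ell(z)$ be the largest length of the image of a chain ending at $z$. Then $|x_{z'}-x_z|\le\ell(z')-\ell(z)$ whenever $z\le z'$. Put
$$y_z=z-(L\ell(z)+2Lt)\mathbf 1.$$
For any $f$ as above, the map
$$F(z)=\big\lfloor f(x_z)+(L\ell(z)+2Lt)\mathbf 1\big\rfloor,$$
rounded coordinatewise, takes $\mathcal G$ into itself and preserves the order. Its iterates at $0$ increase, so they reach a fixed point $z$. There we have $\|f(x_z)-y_z\|_\infty<1$. \qed

\section{Proof of Theorem~\ref{th3}}

We regard the cells met by $\psi$ as roads on which travel is cheap, and we want these roads to give no real shortcut. We will bound the discount on the roads by a function $b$. One step of the construction allows us to lower this bound by a small constant $g$, provided that at a finer scale it oscillates by a pattern $w$. The variance of $w$ will be much smaller than $g$, so many steps can be taken while discarding little volume.

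\medskip
Put $n=d-1$; from now on the letter $m$ denotes a density. Fix $K\ge1$ and $\eps<1/(10d)$ with $1/\eps\in\mathbb N$. The positive constants $C,c$ depend only on $d,\eps,K$. For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|$ the Euclidean norm. If $e$ is a unit vector, $A_e$ is the restriction of $A$ to $e^\perp$. The ball of radius $s$ about $0\in\R^n$ is $\B_s$. All paths are rectifiable.

\medskip
\noindent{\bf Screens.} A {\em screen} over a closed set $E\subseteq I$ is a Borel measure $\Pi$ on $E\times[-1,1]^n$ whose projection to $E$ is at most $K\vol$. A point $z$ is {\em regular} if the measures $r^{-d}\Pi(z+r\,\cdot)$ converge weakly, as $r\to0$, to the image of $m\vol$ under $x\mapsto(x,Ax)$. Here $m=m(z)\in(0,K]$, and $A=A(z)$ is an $n\times d$ matrix.

For a $C^1$ map $\varphi:I\to\R^n$, the {\em slice} $Z_\varphi$ consists of those $x$ for which $(x,\varphi(x))$ is regular and $B=A-D\varphi(x)$ has rank $n$. At such a point, let $e$ be a unit vector spanning $\ker B$, and put $\theta=m/|\det B_e|$.

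We use three standard facts from geometric measure theory; see~\cite[Chapter 2]{AFP} and~\cite[Chapters 6, 15, 16, 18]{Ma}.

\smallskip
(F1) A screen is concentrated on three disjoint Borel sets: the regular points; a purely $d$-unrectifiable set $\Sigma$ of $\sigma$-finite $\mathcal H^d$-measure; and the points where $r^{-d}\Pi(B(z,r))\to0$. Up to an $\mathcal H^d$-null set, the regular points lie on countably many $C^1$ graphs with slope $A$, on which $\Pi=m\,dx$.

\smallskip
(F2) If $\chi>0$ is $C^1$ and $F\ge0$ is Borel, then
$$\int_{\R^n}\int_{Z_{\varphi+\chi t}}F(x,\varphi(x)+\chi(x)t)\,\theta\,d\mathcal H^1\,dt\le\int F\chi^{-n}\,d\Pi.$$
This is the coarea formula on the graphs in (F1). Moreover, for almost every $t$, every path is tangent to $e$ at almost all of its points in $Z_{\varphi+t}$.

\smallskip
(F3) After adding almost any linear map to $\varphi$, the matrix $A-D\varphi$ has rank $n$ at $\Pi$-almost every regular point, and for almost every $t$ the set $\{x:(x,\varphi(x)+t)\in\Sigma\}$ meets every path in length zero.

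\smallskip
The first part of (F3) is Fubini's theorem. For the second, shear $\Sigma$ so that $\varphi=0$. By the Besicovitch--Federer projection theorem, almost every affine $(d-1)$-plane misses it. So, inside almost every affine $d$-plane, almost every hyperplane misses it, and Crofton's formula applies.

\medskip
\noindent{\bf A potential.} Put $\sigma=\eps^2/10$ and $\rho=\sigma/100$. For a linear map $T$ from a hyperplane to $\R^n$, with all singular values at least $3\sigma/4$, define
$$\Phi(m,T)=\min_{|S|\le\sigma/2}\Big(\log\frac m{|\det(T-S)|}+K_0|S|^2\Big).$$
The logarithm has gradient $((T-S)^{-1})^{\top}$ in $S$, and its first two derivatives are at most $C$. We fix $K_0=K_0(d,\eps)$ so large that the minimizer $S$ satisfies $|S|\le\eps\rho/200$ and the following holds. If $S$ is the minimizer for $(m,T)$, then for any other pair $(m',T')$ on the same hyperplane,
\begin{equation}\label{pot}
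\Phi(m',T')-\Phi(m,T)\le\log\frac{m'/|\det(T'-S)|}{m/|\det(T-S)|}-c_0\Delta^2,\qquad \Delta=|(T'-S)^{-1}-(T-S)^{-1}|,
\end{equation}
with $c_0=1/(8K_0)$. Indeed, the function minimized for $(m',T')$ has a gradient of norm $\Delta$ at $S$ and Hessian at most $4K_0$. One step of gradient descent gives (\ref{pot}).

We will choose a constant $V=V(d,\eps,K)\ge10$, and then a large integer $M$. The notation $O_*$, $C_*$, $c_*$ allows dependence on $V$, but not on $M$. Put
$$q=V^2,\qquad\tau=M^{-10},\qquad U(m,T)=-\frac\tau q\,e^{-q\Phi(m,T)}.$$

\noindent{\bf Rewards.} Let $b$ be continuous on $I$, with $b\ge\eps/8$ on $E$. We define the {\em reward} $a=a[\Pi,b,\varphi]$ on $I$. It vanishes off $Z_\varphi$. A point of $Z_\varphi$ is {\em critical} if $\|D\varphi\|\le2\rho$ and $\theta\ge\eps/8$ there, and it is {\em steep} if all singular values of $A_e$ are at least $\sigma$. On $Z_\varphi$, put
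$$a=\begin{cases}\min\{1-\eps,\ \theta\}&\text{at noncritical points,}\\
0&\text{at critical points that are not steep,}\\
\min\{1-\eps,\ \theta,\ b+\rho^{-2}|D\varphi\,e|^2+U(m,A_e)\}&\text{at steep critical points.}\end{cases}$$
At a steep critical point, $B_e$ has singular values at least $\sigma/2$ and determinant at most $8K/\eps$ in absolute value. Therefore
\begin{equation}\label{bdd} c\le m\le K,\qquad\|A\|\le C,\qquad|\Phi|\le C,\qquad U=O_*(\tau).\end{equation}
In particular, $a\ge0$ for large $M$.

For any Borel function $a:I\to[0,1-\eps]$, the {\em cost} of a path $\gamma$ is $\int_\gamma(1-a)$. Define
$$\sh(a)=\sup_\gamma\Big((1-\eps)|x-x'|-\int_\gamma(1-a)\Big),$$
where $\gamma$ is a path in $I$ from $x$ to $x'$. Only simple paths of length at most $\sqrt d/\eps$ matter. The Arzel\`a--Ascoli theorem and the lower semicontinuity of cost give one more fact.

\smallskip
(F4) If upper semicontinuous functions $a_i$ decrease to $a$, then $\sh(a_i)\to\sh(a)$. The least cost of joining two given compact sets converges as well.

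\smallskip
Let $\mathcal B$ be the set of $C^1$ maps with $|\varphi|<\eps$ and $\|D\varphi\|<\eps$ on $I$. Call $(E,b)$ {\em safe} if for every screen $\Pi$ over $E$ there is a $C^1$ map $\varphi$ such that
$$\varphi+\ell\in\mathcal B\quad\text{and}\quad\sh(a[\Pi,b,\varphi+\ell])<\eps$$
for a set of affine maps $\ell$ of positive measure. (Suprema over paths of Borel functions are universally measurable in the parameters, so we may use Fubini's theorem for such sets.) Safety is preserved when $E$ is replaced by a closed subset.

\begin{lem}\label{lem3}
For a suitable $V$ and all large $M$, there is a real trigonometric polynomial $w$ on $\R^d$ with mean $0$, with $|w|\le M^{-7}$, and with mean square at most $M^{-20}$, such that the following holds for $g=M^{-16}$. If $(E,b)$ is safe and $b\ge\eps/4$ on $E$, then $(E,\,b+g+w(\cdot/p))$ is safe for all sufficiently small $p$.
\end{lem}

\noindent{\bf Proof of Theorem~\ref{th3}.} Choose $\eps$ small in terms of $\delta$ and $d$, and $K$ large in terms of $d,\eps,L$. The pair $(I,\eps/2)$ is safe, because for all small affine maps the reward is at most $\eps$.

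We choose scales $p_1,p_2,\ldots$ one by one. Put $w_j=\sum_{i\le j}w(\cdot/p_i)$. Let $O_j$ be the open set of interior points of $I$ at which $|w_i|<\eps/4$ for all $i\le j$. If each $p_j$ is small enough, Lemma~\ref{lem3} shows that $(\overline{O_j},\ \eps/2+jg+w_j)$ is safe. By the Riemann--Lebesgue lemma, we can also ensure that
$$\int_{O_j}w_j^2+(\eps/4)^2\vol(I\setminus O_j)$$
grows by at most $2M^{-20}$ in each step. Stop after $2M^{16}$ steps. For large $M$, we obtain an open set $O$ of volume at least $3/4$ and a safe pair $(\overline O,b)$ with $b\ge2$ on $\overline O$. Let $\mathcal E$ consist of the $p$-cells whose concentric doubles lie in $O$. For small $p$, these are at least half of all cells.

\medskip
Given the sets $Y_Q$, we build a screen. In each $Q\in\mathcal E$, take the axis-parallel chords of length $p$ that form a grid of mesh $\eps p$. For each chord and each $y\in Y_Q$ with $|y|\le1/2$, consider the graph of
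$$x+v\mapsto y+3v/\eps\qquad(x\text{ on the chord},\ v\text{ orthogonal to it},\ |v|\le\eps p),$$
where the orthogonal hyperplane is identified with $\R^n$. Give this graph the measure $(4/\eps)^n\,dx$. The sum of these measures is a screen, by the choice of $K$.

Safety gives $\psi\in\mathcal B$ whose reward $a$ satisfies $\sh(a)<\eps$. By the coarea formula, we may assume that the graph of $\psi$ meets our graphs in regular points of the same slope, apart from length zero.

Suppose that $|\psi(x_Q)-y|\le p$ for some $y\in Y_Q$. For each chord of $Q$, the equation $v=(\eps/3)(\psi(x+v)-y)$ defines a $C^1$ curve of slope at most $\eps^2$, within $\eps p$ of the chord. Almost all of its points are steep and have $\theta\ge1$, so $a=1-\eps$ along it. Thus any two points of $Q$ can be joined at cost at most $C_d\eps p$.

Let $u$ be $1$-Lipschitz, with $u(0)=0$, say. Let $u'(x)$ be the infimum, over $x'$ and over paths from $x'$ to $x$, of $(1-\eps)u(x')$ plus the cost of the path. Then $u'$ is $1$-Lipschitz, and its oscillation on each cell as above is at most $C_d\eps p$. Since $\sh(a)<\eps$, we have $|u'-(1-\eps)u|\le\eps$. \qed

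\section{Proof of Lemma~\ref{lem3}}

Choose pairwise nonparallel unit vectors $\nu_1,\ldots,\nu_{M^6}$ such that
\begin{equation}\label{band}
cM^6s\le|\{i:|\langle\nu_i,e\rangle|\le s\}|\le CM^6s\qquad\text{whenever }|e|=1\text{ and }M^{-5.5}\le s\le1.
\end{equation}
Independent uniform vectors will do, by Chernoff's bound applied to a net of pairs $(e,s)$. Put
$$w(x)=M^{-13}\sum_i\cos\langle\nu_i,x\rangle.$$
This polynomial has the required size and mean square.

\medskip
Suppose that the lemma fails for $(E,b)$. Then there are $p_j\to0$ and screens $\Pi_j$ that violate the safety of $(E,b_j)$, where $b_j=b+g+w(\cdot/p_j)$. We may assume that $\Pi_j$ converges weakly to a screen $\Pi$ over $E$.

Since $(E,b)$ is safe, there are a map $\varphi$ that is generic in the sense of (F3), a number $\eta_0>0$, and a set $\mathcal T$ of positive measure such that
$$\varphi+t\in\mathcal B,\qquad\sh(a[\Pi,b,\varphi+t])<\eps-\eta_0\qquad(t\in\mathcal T).$$
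We may assume that the conclusion of (F3) holds for all $t\in\mathcal T$. Fix $\eta>0$, small in terms of $\eta_0,d,\eps,K$. We will perturb $\varphi$ to a map that works for $\Pi_j$.

For a regular point $z$, write $e(z),\theta(z),a(z)$ for the values given by the translate of $\varphi$ whose graph passes through $z$. Choose an orthonormal frame such that $e(z)$ is almost never parallel to a coordinate hyperplane. By the theorems of Lusin and Egorov, there are compact subsets $\Sigma_1,\Sigma_2,\Sigma_3$ of the three sets in (F1), lying over the interior of $I$, with the following properties.
\begin{itemize}
\item On $\Sigma_1$, the quantities $m,A,a$ are continuous, the rescaled measures converge uniformly, $A-D\varphi$ has rank $n$, and $e$ is not parallel to a coordinate hyperplane.
\item On $\Sigma_3$, the density tends to zero uniformly.
\item The restriction $\Pi'$ of $\Pi$ to the complement of the three sets has mass at most $\eta^4\vol\mathcal T$.
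\end{itemize}
Differentiate the image of $\Pi'$ under $(x,y)\mapsto y-\varphi(x)$. After replacing $\varphi$ by $\varphi+t$ for a suitable $t\in\mathcal T$, we have
\begin{equation}\label{rem}\Pi'\{|y-\varphi(x)|\le s\}\le2\eta^4\vol\B_s\qquad\text{for all small }s.\end{equation}

Consider the function of $x$ that equals $a(z)$ if $z=(x,\varphi(x))\in\Sigma_1$, equals $1-\eps$ if $z\in\Sigma_2$, and vanishes elsewhere. It is upper semicontinuous. By (F3) and (F4), it has a continuous majorant $\bar a\le1-\eps$ with
\begin{equation}\label{maj}\sh(\bar a)<\eps-\eta_0.\end{equation}

\noindent{\bf Cells and cylinders.} Choose $\beta>0$ small, and then $\alpha>0$ much smaller; both may depend on all previous choices. Let $r=r_j\to0$ slowly, and put $H=\alpha r$. From now on, $o(\cdot)$ refers to $j\to\infty$. Use the grid of side $r$ in the chosen frame. For a cell $Q$ of this grid, put
$$\widehat Q=\{(x,y):x\in Q,\ |y-\varphi(x)|\le3H\}.$$
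If $r_j$ decreases slowly enough, then $p_j=o(r)$, and $\Pi_j(\widehat Q)\le\Pi(\widehat Q)+o(r^d)$ for all $Q$. Also, the measures $r^{-d}\Pi_j(z+r\,\cdot)$ approach the flat tangent measure of $\Pi$ at $z$, uniformly in $z\in\Sigma_1$.

A cell is of {\em type 1} or {\em type 2} if $\widehat Q$ meets $\Sigma_1$ or $\Sigma_2$, respectively. For large $j$, cells of different types stay a fixed distance apart. Any other cell is {\em light} if $\Pi_j(\widehat Q)\le\eta^3r\vol\B_H$, and {\em exceptional} otherwise. For large $j$, the set $\widehat Q$ of an exceptional cell misses $\Sigma_3$. So, by (\ref{rem}), the exceptional cells have total diameter at most $C\eta$.

For a cell $Q$ of type 1, fix $z_Q=(x_0,y_0)\in\widehat Q\cap\Sigma_1$, with its data $m,A,B,e$. The {\em axis} of $Q$ is the line
$$\{x:\ y_0-\varphi(x_0)+B(x-x_0)=0\}.$$
Let $s$ be the coordinate along the axis, and $v\in e^\perp$ the displacement from it. The {\em cylinder} of $Q$ is $\{|Bv|\le3H\}$; its radius is much smaller than $\beta r$. The $\Pi_j$-mass of the points with $|y-\varphi(x)|\le 2.5H$ that lie over $Q$ but outside the cylinder is $o(r^d)$.

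Let $J_Q$ be the interval of the axis inside $Q$ at distance at least $2\beta r$ from $\partial Q$. Let $\Omega_Q$ be the part of the cylinder with $s\in J_Q$. The {\em saving} of a reward in $\Omega_Q$ is $|J_Q|$ minus the infimum of the costs of paths in $\Omega_Q$ joining its two ends. It is nonnegative, and we take it to be zero if $J_Q$ is empty.

\begin{lem}\label{lem4}
For large $j$, every cell $Q$ of type 1 has a $C^1$ map $\psi_Q$ with $|\psi_Q|\le H$ such that

(i) either $\psi_Q=0$, or $\|D\varphi(x_0)\|\le2\rho$ and $\|D\psi_Q\|\le\eps/2$;

(ii) for $t$ uniform in $\B_H$, the expected saving of $a[\Pi_j,b_j,\varphi+\psi_Q+t]$ in $\Omega_Q$ is at most $a(z_Q)|J_Q|+\eta r$.
\end{lem}

We first complete the proof of Lemma~\ref{lem3}, and then prove Lemma~\ref{lem4}.

\medskip
\noindent{\bf Joining the cells.} Choose independent vectors $t_Q\in\B_H$. For a cell of type 1, let $t_Q$ be uniform among the vectors that give a saving of at most $a(z_Q)|J_Q|+2\eta r$. By Markov's inequality, these form at least a $c\eta$-fraction of $\B_H$. For all other cells, let $t_Q$ be uniform in $\B_H$ and put $\psi_Q=0$.

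Take a smooth partition of unity $\chi_Q$, with $\chi_Q$ supported within $\beta r$ of $Q$ and $|\nabla\chi_Q|\le C/(\beta r)$. Then $\chi_Q=1$ near $\Omega_Q$. Put
$$\varphi'=\varphi+\sum_Q\chi_Q(\psi_Q+t_Q),\qquad a'=a[\Pi_j,b_j,\varphi'].$$
We have $|\varphi'-\varphi|\le2H$. By (i), and since $\alpha/\beta$ is small, $\varphi'\in\mathcal B$.

Call a light cell {\em bad} if $\int_Qa'\,d\mathcal H^1>\eta r$. Call a cell of type 1 bad if the same holds for its part outside the cylinder. At each point, some $\chi_Q$ is at least $c$, and the density of $t_Q$ is at most $C/(\eta\vol\B_H)$. Condition on the other vectors, and use $a'\le\theta$ and (F2). The expectations of the above integrals are at most $C\eta^2r$, so each cell is bad with probability at most $C\eta$. Each of these events depends only on the vectors of neighboring cells. By the Lov\'asz Local Lemma~\cite{AS}, with positive probability no cell is bad. Assume that this is so.

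Obtain $a''$ from $a'$ by setting it to zero on the exceptional cells, on the light cells, and outside the cylinders in the cells of type 1. Then
$$\sh(a')\le\sh(a'')+C\eta.$$
Indeed, in each exceptional cell we can replace the part of a path between its first and last visits by a segment. The other changes cost at most $\eta r$ per cell, and a simple path of bounded length meets at most $C/r$ cells.

\medskip
We claim that every path of length at most $r/\eta$, from $x$ to $x'$, has $a''$-cost at least
\begin{equation}\label{piece}(1-\bar a(x))|x-x'|-Cr.\end{equation}
If the path meets no cell of type 1, then $a''\le\bar a(x)+\eta$ along it, for large $j$, and the claim follows.

Otherwise, consider the cells of type 1 within distance $3r/\eta$ of $x$. Their points $z_Q$ lie within $o(r)$ of one tangent plane, because each of them has positive density, uniformly. Their data agree up to $o(1)$, and $a(z_Q)\le\bar a(x)+\eta$. So their axes agree here up to $o(r)$, and $a''$ is supported in the $\beta r/2$-neighborhood of a single line.

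Before the first visit and after the last visit to this neighborhood, the path has no reward. In between, it crosses the slabs $\{s\in J_Q\}$ that separate these two visits. At most two other slabs are crossed in part. The nearest point projection onto $\Omega_Q$ does not increase the cost of a crossing, so a full crossing costs at least $(1-a(z_Q))|J_Q|-2\eta r$. There are at most $C/\eta$ slabs. Outside them, the reward can be positive only where the line is within $3\beta r$ of a grid hyperplane. These parts of the line have total length at most $r$, by the choice of $\beta$. Adding up proves (\ref{piece}).

Cut any path of bounded length into pieces of length $r/\eta$, and replace each piece by a segment. Then (\ref{piece}) gives $\sh(a'')\le\sh(\bar a)+C\eta$. By (\ref{maj}) and the choice of $\eta$, we conclude that $\sh(a')<\eps$.

\medskip
All these estimates, including those of Lemma~\ref{lem4}, are unaffected if we add a linear map of norm at most $r^2$ to the perturbed maps. The proof below selects each $\psi_Q$ from a finite list that does not depend on this addition. So, for some choice of the $\psi_Q$, the successful linear maps and vectors $(t_Q)$ form a set of positive measure. Adding a constant to every $t_Q$ adds it to $\varphi'$. By Fubini's theorem, some fixed map has a set of successful affine perturbations of positive measure. This contradicts the choice of $\Pi_j$. \qed

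\bigskip
\noindent{\bf Proof of Lemma~\ref{lem4}.} We drop the index $Q$ from $J_Q$ and $\Omega_Q$, and write $a_0=a(z_Q)$ and $p=p_j$. We distinguish cases according to which formula gives $a_0$.

\medskip
{\em Case 1: $a_0=1-\eps$ or $a_0=\theta(z_Q)$.} Take $\psi_Q=0$. The saving is never more than $(1-\eps)|J|$. It is also at most the integral of $\theta$ over the slice in $\Omega$. By (F2), the expectation of this integral is at most $\theta(z_Q)|J|+o(r)$.

\medskip
{\em Case 2: the point is critical but not steep.} There is a unit vector $v_0\perp e$ with $|Bv_0|<2\sigma$. Take a periodic $C^1$ function $h_0$ with $|h_0|\le\alpha$ and $|h_0'|\le2/\eps$, whose period is tiny, and for which $|h_0'|=2/\eps$ on all but a tiny fraction of each period. Put $\psi_Q=rh_0(s/r)Bv_0$. This satisfies (i).

The flat tangent measure is now sliced along the zigzag $v=rh_0(s/r)v_0+B_e^{-1}t$. Away from the turns, advancing a unit in $s$ along the zigzag costs more than $1$, even with reward $1-\eps$. So this reward on the zigzag saves at most $\eta r/4$. By (F4), the same reward on a thin neighborhood of radius proportional to $r$ saves at most $\eta r/2$. By (F2), the actual reward outside that neighborhood has expected integral $o(r)$.

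\medskip
{\em Case 3: the point is steep and critical, and}
$$a_0=b(x_0)+\rho^{-2}|P|^2+U_0,\qquad\text{where }P=D\varphi(x_0)e,\quad U_0=U(m,A_e).$$
Since $a_0<1$, we have $|P|\le\rho$. Let $S$ be the minimizer in $\Phi(m,A_e)$, and put
$$\theta_0=m/|\det(A_e-S)|,\qquad\lambda=\tau e^{-q\Phi(m,A_e)}.$$
By (\ref{bdd}), $c_*\tau\le\lambda\le C_*\tau$. We define $d+1$ candidates for $\psi_Q$ and show that (ii) holds on average over them.

\medskip
{\em Step 1: the candidates.} Let $u_1,\ldots,u_n$ be an orthonormal basis of $e^\perp$. Write each real trigonometric polynomial $f$ of mean zero as
$$f=\partial_eW_0+h,\qquad h=\sum_{k=1}^n\partial_{u_k}W_k,$$
as follows. A frequency $\xi$ goes to $W_0$ if $|\langle\xi,e\rangle|>\sqrt\lambda|\xi|$. Otherwise it goes to a $W_k$ with $|\langle\xi,u_k\rangle|$ largest, with a fixed rule for ties. This decomposition is linear in $f$. Put
$$\Gamma=\lambda|\nabla W_0|^2+\sum_{k=1}^n\big(|\nabla W_k|^2+|\partial_eW_k|^2/\lambda\big).$$
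The coefficients of $\sqrt\lambda\nabla W_0$, $\nabla W_k$, and $\partial_eW_k/\sqrt\lambda$ at $\xi$ are at most
$$C|\hat f(\xi)|\min\big(1,\sqrt\lambda|\xi|/|\langle\xi,e\rangle|\big).$$

First take $f=\omega:=w/\lambda$, and mark the resulting objects by the superscript $\omega$. Put
$$\Theta=M^6\sqrt\lambda\,(M^{-13}/\lambda)^2\ge c_*M^{-5}.$$
Sum over dyadic bands, using (\ref{band}). The absolute values of the above coefficients add up to $O_*(M^{-2}\log M)=O_*(M^{-1.9})$, and the mean of $\Gamma^\omega$ is at most $C\Theta$.

We may assume that, among the frequencies with $|\langle\nu_i,e\rangle|\le V^{-2/3}\sqrt\lambda$, at least a $1/n$-fraction go to $W_1^\omega$. Let $W_*$ be the part of $W_1^\omega$ with these frequencies. By (\ref{band}), the mean of $|\nabla W_*|^2+V^2|\partial_eW_*|^2/\lambda$ is at most $C\Theta$, and the mean of $h^\omega\partial_{u_1}W_*$ is at least $cV^{-2/3}\Theta$. Define
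$$R=C_1\big(\Gamma^\omega+|\nabla W_*|^2+V^2|\partial_eW_*|^2/\lambda\big)-\frac{2V}{d+1}\,h^\omega\partial_{u_1}W_*,$$
where $C_1=C_1(d,\eps,K)$ comes from Step 4. Its mean $\bar R$ is at most $(C-cV^{1/3})\Theta$. We fix $V$ so large that
\begin{equation}\label{gain}\bar R\le-\Theta.\end{equation}

From now on, $W_k,h,\Gamma$ refer to $f=\omega+R-\bar R$. (The added term is a second order corrector, as in homogenization theory.) The coefficients of $R$ have absolute sum $O_*(M^{-3.8})$. Hence
\begin{equation}\label{small}\sqrt\Gamma=O_*(M^{-1.9}),\qquad h-h^\omega=O_*(M^{-3.8}),\qquad\Gamma-\Gamma^\omega=O_*(M^{-5.7}).\end{equation}

Our $d+1$ {\em tests} $(W,u,\Lambda)$ are
$$\big((d+1)W_k,\,u_k,\,1\big)\quad(1\le k\le n),\qquad\big(3VW_*,\,u_1,\,\tfrac12\big),\qquad\big(-VW_*,\,u_1,\,\tfrac32\big).$$
Each test gives the candidate
$$\psi_Q=\chi(v)\big(S-D\varphi(x_0)_e\big)v+\zeta,\qquad\zeta(x)=p\,W(x/p)\,(A_e-S)u.$$
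Here $\chi=1$ for $|v|\le6H/\sigma$, $\chi=0$ for $|v|\ge12H/\sigma$, and $|\nabla\chi|\le\sigma/(4H)$. Then $|\psi_Q|\le H$ and (i) holds. On $\Omega$, the map $\tilde\varphi=\varphi+\psi_Q+t$ has derivative
$$D\tilde\varphi=P\otimes e+S+D\zeta+o(1),$$
where $Se=0$. In particular, $\|D\tilde\varphi\|\le2\rho$. Below, all trigonometric polynomials are evaluated at $x/p$.

\medskip
{\em Step 2: one path.} Call a regular point of $\Pi_j$, with data $m',A'$, {\em heavy} if $m'$ and $A'$ obey the bounds in (\ref{bdd}) and all singular values of $A'_e$ are at least $3\sigma/4$. This notion does not depend on the test. At a heavy point, put
$$\theta'=\frac{m'}{|\det(A'_e-S)|},\qquad\Psi=\Phi(m',A'_e)-\Phi(m,A_e),\qquad G=\frac{1-e^{-q\Psi}}q.$$
Then $U(m',A'_e)=U_0+\lambda G$ and $G=O_*(1)$. By (\ref{pot}),
\begin{equation}\label{mass}\theta'/\theta_0\ge\exp(\Psi+c_0\Delta^2),\end{equation}
where $\Delta=|(A'_e-S)^{-1}-(A_e-S)^{-1}|\le C$.

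Fix a test and a typical $t$, and let $\tilde a=a[\Pi_j,b_j,\tilde\varphi]$. Let $\gamma$ be a simple path crossing $\Omega$ in the direction $e$, parametrized by length. Let $\iota$ be the indicator that $(\gamma,\tilde\varphi(\gamma))$ is heavy. Almost everywhere on $\gamma$,
\begin{equation}\label{rew}
\tilde a\le b_j+\rho^{-2}|D\tilde\varphi\,\dot\gamma|^2+U_0+\iota\,(\lambda G+C_*\tau^2)-c(1-\iota)+\tfrac\eps8|\dot\gamma-e|^2.
\end{equation}
To see this, note that $b_j\ge\eps/5$ on $\Omega$, so (\ref{rew}) holds where $\tilde a\le\eps/8$. Elsewhere the point is steep and critical, and by (F2) its slice direction is $\dot\gamma$. Thus
$$\tilde a\le b_j+\rho^{-2}|D\tilde\varphi\,\dot\gamma|^2+U(m',A'_{\dot\gamma}).$$
If $|\dot\gamma-e|$ exceeds a small constant, (\ref{rew}) follows from $U\le0$. If not, the point is heavy by (\ref{bdd}), and
$$|U(m',A'_{\dot\gamma})-U(m',A'_e)|\le C_*\tau|\dot\gamma-e|\le\tfrac\eps8|\dot\gamma-e|^2+C_*\tau^2.$$

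Next, let $\varrho=Sv+\zeta$ along $\gamma$. We have $D\tilde\varphi\,\dot\gamma=P\dot s+\dot\varrho+o(1)$ and $1-\dot s=|\dot\gamma-e|^2/2$. Also $|P|\le\rho$ and $\|S+D\zeta\|\le\eps\rho/100$. Expanding the square gives
$$\rho^{-2}|D\tilde\varphi\,\dot\gamma|^2\le\rho^{-2}|P|^2+2\rho^{-2}\langle P,\dot\varrho\rangle+\tfrac\eps8|\dot\gamma-e|^2+C|\partial_eW|^2+o(1).$$
Finally, $w=\lambda(\partial_eW_0+h-R+\bar R)$, and
$$\lambda\,\partial_eW_0\le\lambda\langle\nabla W_0,\dot\gamma\rangle+\tfrac\eps8|\dot\gamma-e|^2+C\lambda^2|\nabla W_0|^2.$$
The terms $\langle P,\dot\varrho\rangle$ and $\langle\nabla W_0,\dot\gamma\rangle$ are exact derivatives along $\gamma$. Their contribution to the integral is at most $CH+o(r)$.

The amount by which the saving of $\gamma$ exceeds $a_0|J|$ equals
$$\int_\gamma\big(\tilde a-a_0-(1-a_0)(1-\dot s)\big)\le\int_\gamma\big(\tilde a-a_0-\tfrac\eps2|\dot\gamma-e|^2\big).$$
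Insert the last three estimates, and define
$$X=h-R+\bar R+G+C\big(\lambda|\nabla W_0|^2+|\partial_eW|^2/\lambda\big)+C_*M^{-6}.$$
Its last term absorbs $g/\lambda$, $C_*\tau^2/\lambda$, and the $o(1)$ errors. Apart from the exact derivatives, the integrand is at most
$$\iota\,\lambda X-\tfrac c2(1-\iota)-\tfrac\eps8|\dot\gamma-e|^2\le-\lambda\Lambda+\iota\,\lambda(\Lambda+X)_+|\dot s|,$$
since $\lambda\Lambda$ and $\lambda X$ are $O_*(\tau)$. Therefore, the saving in $\Omega$ is at most
\begin{equation}\label{save}
a_0|J|+CH+o(r)-\lambda\Lambda|J|+\lambda\int(\Lambda+X)_+\,|\langle e',e\rangle|\,d\mathcal H^1.
\end{equation}
The integral is over the heavy part of $Z_{\tilde\varphi}\cap\Omega$, and $e'$ is the direction of this slice.

\medskip
{\em Step 3: averaging over translates.} The matrix $D\zeta$ has rank at most one. Hence, at a heavy point,
$$|\det(A'-D\tilde\varphi)_e|=|\det(A'_e-S)|\,(1+\kappa+o(1)),\qquad\kappa=-\big\langle\nabla W,(A'_e-S)^{-1}(A_e-S)u\big\rangle.$$
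Note that $\kappa=-\partial_uW+O(\Delta|\nabla W|)$. For a matrix $B'$ of rank $n$ with kernel $e'$, we have $|\det B'_e|=|\langle e',e\rangle|\,|\det B'_{e'}|$. So, by (F2), the expectation of the integral in (\ref{save}) is at most
$$\frac1{\vol\B_H}\int(1+\kappa+o(1))(\Lambda+X)_+\,\frac{d\Pi_j}{\theta'}.$$
Here we integrate over the heavy points with $x\in\Omega$ that lie within height $H$ of the graph of $\varphi+\psi_Q$. The candidates differ by $o(r)$, so for all tests these points lie in a common set of $\Pi_j$-mass at most $\theta_0|J|\vol\B_H+o(r^d)$.

Let ${\rm Av}$ denote the average over the tests. We will show that, at every heavy point,
\begin{equation}\label{key}{\rm Av}\,(1+\kappa)(\Lambda+X)_+\le\theta'/\theta_0.\end{equation}
Since ${\rm Av}\,\Lambda=1$, the average of the expectations of (\ref{save}) is then at most $a_0|J|+CH+o(r)$. As $\alpha$ is small, one of the candidates satisfies (ii).

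\medskip
{\em Step 4: proof of (\ref{key}).} By (\ref{small}), both $\kappa$ and $X-G$ are $O_*(M^{-1.9})$. If $G<-2$, the left side of (\ref{key}) is zero. If $-2\le G<-1/4$, it is at most $4/5$, whereas (\ref{mass}) and $q\ge100$ give
$$\theta'/\theta_0\ge e^\Psi=(1-qG)^{-1/q}>4/5.$$

Let $G\ge-1/4$. Then $\Lambda+X>0$ for every test. The contributions of the last two tests to ${\rm Av}\,\Lambda\kappa$ cancel exactly, but their contributions to $\bar\kappa={\rm Av}\,\kappa$ do not:
$${\rm Av}\,\Lambda\kappa=-h+O(\Delta\sqrt\Gamma),\qquad
\bar\kappa=-h-\frac{2V}{d+1}\partial_{u_1}W_*+O\big(\Delta(\sqrt\Gamma+V|\nabla W_*|)\big).$$
Moreover, $X=h+G+O_*(M^{-3.8})$ for every test. On multiplying out, the terms linear in $h$ cancel, and the left side of (\ref{key}) is at most
$$1+G-R+\bar R+\bar\kappa h+\bar\kappa G+C\big(\Delta\sqrt\Gamma+\Gamma+V^2|\partial_eW_*|^2/\lambda\big)+O_*(M^{-5.7}).$$
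By the inequality of arithmetic and geometric means,
$$C\Delta\sqrt\Gamma\le\frac{c_0}2\Delta^2+C\Gamma,\qquad
\bar\kappa h\le-\frac{2V}{d+1}\,h\,\partial_{u_1}W_*+\frac{c_0}2\Delta^2+O_*(M^{-7}).$$
Since $\Psi=-q^{-1}\log(1-qG)$, we have $\Psi-G\ge\frac14\min(qG^2,|G|)$. Using $|\bar\kappa|\le1/4$ and $q=V^2$, we get
$$\bar\kappa G\le\Psi-G+\bar\kappa^2/q\le\Psi-G+C\big(\Gamma+|\nabla W_*|^2\big).$$

None of these constants $C$ depends on $V$ or $C_1$. Choose $C_1$ larger than their sum. By (\ref{small}), the quadratic terms that we have collected are then at most $R+O_*(M^{-5.7})$. Hence the left side of (\ref{key}) is at most
$$1+\Psi+c_0\Delta^2+\bar R+O_*(M^{-5.7}).$$
By (\ref{gain}), $\bar R\le-c_*M^{-5}$. For large $M$, the last expression is therefore at most $\exp(\Psi+c_0\Delta^2)$, and (\ref{mass}) gives (\ref{key}). This completes the proof of Lemma~\ref{lem4}, and with it the proofs of Theorems~\ref{th3} and~\ref{th2}. \qed

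\section{Concluding remarks}

\noindent{\bf 1.} Together with the case $m=1$ from~\cite{KPT}, our results show that the conjecture holds precisely when $m<d$ or $m=d=1$. For $m=d\ge2$, they do not determine the least growth of $N(t)$ that guarantees control. Theorem~\ref{th1} bounds it by $t^d\log^{d+1}t$. The proof of Theorem~\ref{th2} uses compactness and gives no explicit rate for $N(t)/t^d$.

\medskip
\noindent{\bf 2.} {\em Attila G\'asp\'ar}~\cite{Ga} recently proved that every set of positive measure in $\R^d$ has a Lipschitz map onto a cube, answering a question of Laczkovich. Control is a different covering requirement: the chosen values $y_i$ must work after an arbitrary Lipschitz map has been subtracted from them. Theorem~\ref{th2} shows that, for $d\ge2$, no counting condition of order $t^d$ ensures this.

\begin{thebibliography}{99}
\bibitem{ACP} G. Alberti, M. Cs\"ornyei, and D. Preiss, Structure of null sets in the plane and applications, in: {\em European Congress of Mathematics}, Eur. Math. Soc., 2005, 3--22.
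\bibitem{AS} N. Alon and J. H. Spencer, {\em The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, {\em Functions of Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.
\bibitem{Ba} D. Bate, Purely unrectifiable metric spaces and perturbations of Lipschitz functions, {\em Acta Math.} {\bf 224} (2020), 1--65.
\bibitem{BK} D. Burago and B. Kleiner, Separated nets in Euclidean space and Jacobians of biLipschitz maps, {\em Geom. Funct. Anal.} {\bf 8} (1998), 273--282.
\bibitem{DKK} M. Dymond, V. Kalu\v za, and E. Kopeck\'a, Mapping $n$ grid points onto a square forces an arbitrarily large Lipschitz constant, {\em Geom. Funct. Anal.} {\bf 28} (2018), 589--644.
\bibitem{EP} P. Erd\H os and J. Pach, On a problem of L. Fejes T\'oth, {\em Discrete Math.} {\bf 30} (1980), 103--109.
\bibitem{FT} L. Fejes T\'oth, Remarks on the dual of Tarski's plank problem (in Hungarian), {\em Mat. Lapok} {\bf 25} (1974), 13--20.
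\bibitem{Ga} A. G\'asp\'ar, Solution of Laczkovich's Lipschitz mapping problem, arXiv:2610.38834.
\bibitem{KMZ} T. Keleti, A. M\'ath\'e, and O. Zindulka, Hausdorff dimension of metric spaces and Lipschitz maps onto cubes, {\em Int. Math. Res. Not.} (2014), 289--302.
\bibitem{KP} A. Kupavskii and J. Pach, From Tarski's plank problem to simultaneous approximation, {\em Amer. Math. Monthly} {\bf 124} (2017), 494--505.
\bibitem{KPT} A. Kupavskii, J. Pach, and G. Tardos, Controlling Lipschitz functions, {\em Mathematika} {\bf 64} (2018), 898--910; arXiv:1704.03062.
\bibitem{MP} E. Makai, Jr. and J. Pach, Controlling function classes and covering Euclidean space, {\em Studia Sci. Math. Hungar.} {\bf 18} (1983), 435--459.
\bibitem{Ma} P. Mattila, {\em Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.
\bibitem{Mc} C. T. McMullen, Lipschitz maps and nets in Euclidean space, {\em Geom. Funct. Anal.} {\bf 8} (1998), 304--314.
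\bibitem{Ta} A. Tarski, A lattice-theoretical fixpoint theorem and its applications, {\em Pacific J. Math.} {\bf 5} (1955), 285--309.
\end{thebibliography}

\end{document}
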